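\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SiKh}{\Sigma Kh}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
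\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}

\title[Links with minimal deformed APS homology]{Links with minimal deformed Asaeda--Przytycki--Sikora homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deformed Asaeda--Przytycki--Sikora homology $\SiKh_1$ of an $n$--component link in a thickened oriented surface has rank at least $2^n$ over $\bZ/2$. We determine when equality holds, for every surface except the closed torus: the link must be obtained from a stack of simple closed curves by adding meridians, and every such link attains the bound. On the closed torus this statement is false. The result extends a detection theorem of Li, Xie and Zhang from genus zero and rank two to arbitrary genus and any number of components. We also prove a K\"unneth formula for stacked links.
\end{abstract}

\maketitle

\section{Introduction}

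Kronheimer and Mrowka \cite{KM} proved that Khovanov homology \cite{Kh} detects the unknot. Xie and Zhang \cite{XZmin} later found all $n$--component links in $S^3$ whose Khovanov homology over $\bZ/2$ has the smallest possible rank $2^n$: they are the disjoint unions and connected sums of unknots and Hopf links. Asaeda, Przytycki and Sikora \cite{APS} extended Khovanov homology to links in thickened surfaces. For their invariant, Yang \cite{Yang} classified the links of minimal rank over the annulus, and the links of rank $2$ were shown to be the simple closed curves over the torus \cite{XZtorus} and over surfaces of genus zero \cite{LXZ1}. Li, Xie and Zhang \cite{LXZ2} placed this invariant in a family $\SiKh_\lambda$ as the member $\lambda=0$. The member $\lambda=1$ generalizes an invariant of Winkeler \cite{Win}. They proved \cite[Theorem 6.1]{LXZ2} that in genus zero $\SiKh_1(L;\bZ/2)$ has rank at least $2$, with equality exactly when $L$ is isotopic to a simple closed curve on the surface.

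We extend this theorem to arbitrary genus and to any number of components. Suppose $L_1$ and $L_2$ are links in $(-1,1)\times\Sigma$. Their \emph{stack} $L_1*L_2$ is obtained by placing $L_1$ in $(0,1)\times\Sigma$ and $L_2$ in $(-1,0)\times\Sigma$. A \emph{forest of curves} is a link obtained from a stack $\ga_1*\dots*\ga_k$ of simple closed curves on $\Sigma$ by repeatedly adding a small meridian of a component that is already present. The curves $\ga_i$ may be contractible, and they may intersect each other on $\Sigma$ in any way.

\begin{thm}\label{thm_main}
Suppose $\Sigma$ is a connected oriented surface and $L\subset(-1,1)\times\Sigma$ is a link with $n\ge 1$ components. Then
\[
\rank_{\bZ/2}\SiKh_1(L;\bZ/2)\ge 2^n .
\]
If $\Sigma$ is not the closed torus, then equality holds if and only if $L$ is isotopic to a forest of curves.
\end{thm}

The surface may be closed, have boundary, or be non-compact. The closed torus has to be excluded (Example \ref{exmp_torus}), and we do not classify the links of minimal rank there. One ingredient of the proof is the following formula.

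\begin{thm}\label{thm_Kunneth}
If $\Sigma$ is connected and is not the closed torus, then there is an isomorphism of vector spaces
\[
\SiKh_1(L_1*L_2;\bZ/2)\cong\SiKh_1(L_1;\bZ/2)\ot\SiKh_1(L_2;\bZ/2).
\]
\end{thm}

The main step is to show that a link of minimal rank is a stack of links lying over annuli or disks, to which \cite{Yang} and \cite{XZmin} apply. For this we bound the sutured Floer homology of a double branched cover from both sides. The upper bound comes from a spectral sequence of the kind constructed by Ozsv\'ath--Szab\'o \cite{OS05}, Roberts \cite{Rob} and Grigsby--Wehrli \cite{GW}. The lower bound is a Smith inequality, analogous to the one that Hendricks--Lipshitz--Sarkar \cite[Proposition 6.3]{HLS} obtained for links in $S^3$. When the two bounds agree, the covering involution fixes every spin$^c$ structure that carries Floer homology. A cut-and-paste argument, modeled on those of Ghiggini \cite{Gh}, Ni \cite{Ni07} and Juh\'asz \cite{Ju10}, then decomposes the link.

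Section \ref{sec_notation} fixes notation. Section \ref{sec_band} rewrites the differential in terms of orientations and proves the inequality in Theorem \ref{thm_main}. Section \ref{sec_stack} proves Theorem \ref{thm_Kunneth}. The two bounds on sutured Floer homology are obtained in Sections \ref{sec_cover} and \ref{sec_upper}, and Section \ref{sec_classification} completes the classification.

\section{Notation}\label{sec_notation}

We write $\bF=\bZ/2$ and $I=[-1,1]$. All Khovanov and Floer homology groups have coefficients in $\bF$. The surface $\Sigma$ is connected and oriented. The theory for $S^2$ is the same as the theory for a disk, so we assume $\Sigma\neq S^2$. Then every contractible circle on $\Sigma$ bounds a unique disk. Non-contractible circles are called \emph{essential}.

For an embedded closed $1$--manifold $c\subset\Sigma$, let $V(c)$ be the vector space with one basis vector $\bfv_\mfo$ for each orientation $\mfo$ of $c$. It is the tensor product of the spaces of the components. We write $\mfo'$ for the opposite of $\mfo$. For a contractible circle, $\bfv_+$ denotes the boundary orientation of its disk and $\bfv_-$ the other orientation. We identify $V(c)$ with its dual by declaring $\bfv_{\mfo'}$ to be the dual basis vector of $\bfv_\mfo$.

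Suppose $b$ is a band attached to $c$, and let $c_b$ be the result of the surgery. The map $T_1(b):V(c)\to V(c_b)$ of \cite[Section 3]{LXZ2} can be described as follows. It is zero if the surgery turns one circle into one circle. Otherwise the surgery involves three circles $\ga_1,\ga_2,\ga_3$, which are parallel to the boundary of a pair of pants containing $b$. Let $\mfo_1,\mfo_2,\mfo_3$ be the boundary orientations. Then $T_1(b)$ is the identity on all other circles, and on these three it is the tensor
\begin{equation}\label{eqn_T1}
\begin{cases}
\bfv_{\mfo_1}\bfv_{\mfo_2}\bfv_{\mfo_3}&\text{if no $\ga_i$ is contractible},\\
\bfv_-(\bfv_{\mfo_2}\bfv_{\mfo_3}+\bfv_{\mfo_2'}\bfv_{\mfo_3'})&\text{if only $\ga_1$ is contractible},\\
\bfv_+\bfv_-\bfv_-+\bfv_-\bfv_+\bfv_-+\bfv_-\bfv_-\bfv_+&\text{if all $\ga_i$ are contractible}.
\end{cases}
\end{equation}
The map $T_0(b)$ is obtained by replacing the first line with zero.

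If $D$ is a diagram of $L$ with resolutions $D_v$, then $\SiKh_1(L)$ is the homology of $C(D)=\bigoplus_vV(D_v)$, where the differential is the sum of the maps $T_1(b)$ over the edges of the cube. It is a link invariant \cite[Theorem 5.1]{LXZ2}, graded by $[\mfo]\in H_1(\Sigma;\bZ)$. We write $|v|$ for the number of $1$--smoothings. Reversing a band surgery transposes $T_1(b)$, so changing all crossings of $D$ does not affect the rank. The complex is unchanged if $\Sigma$ is replaced by a $\pi_1$--injective subsurface that contains $D$.

\section{Band surgery and orientations}\label{sec_band}

This section constructs a deformation of $T_1$ in the spirit of Lee \cite{Lee} and Bar-Natan \cite{BN}.

Let $\mfo$ be an orientation of $c$. If $b$ lies to the right of both attaching arcs, or to the left of both, then $\mfo$ induces an orientation $\mfo_b$ of $c_b$. Define $T^r(b)\bfv_\mfo=\bfv_{\mfo_b}$ in the first case and $T^l(b)\bfv_\mfo=\bfv_{\mfo_b}$ in the second case, and let these maps be zero on all other basis vectors. For a contractible component $\ga$, let $\xi_\ga$ act on $V(\ga)$ by $\bfv_+\mapsto\bfv_-\mapsto0$. With $h$ a formal variable, put
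\[
\xi=\sum_\ga\xi_\ga,\qquad \Psi=\prod_\ga(1+h^{-1}\xi_\ga),\qquad T^h(b)=T_1(b)+hT^l(b).
\]
Note that $\Psi^2=\id$.

\begin{lem}\label{lem_conjugation}
We have $T^h(b)=\Psi\,\big(T^r(b)+hT^l(b)\big)\,\Psi$. In particular,
\[
T_1(b)=T^r(b)+\xi T^l(b)+T^l(b)\xi.
\]
\end{lem}

\begin{proof}
If one circle becomes one circle, all the maps vanish. Otherwise $T^r+hT^l$ is the tensor $\bfv_{\mfo_1}\bfv_{\mfo_2}\bfv_{\mfo_3}+h\,\bfv_{\mfo_1'}\bfv_{\mfo_2'}\bfv_{\mfo_3'}$. Since $\xi_\ga$ is self-adjoint, we have to apply $\Psi$ to all three factors. If no circle is contractible, nothing changes. If only $\ga_1$ is contractible, then $\bfv_{\mfo_1}=\bfv_-$, and we obtain
\[
\bfv_-\bfv_{\mfo_2}\bfv_{\mfo_3}+(h\bfv_++\bfv_-)\bfv_{\mfo_2'}\bfv_{\mfo_3'}.
\]
If all three are contractible and $\ga_3$ is the outer one, we obtain
\[
\bfv_-\bfv_-(\bfv_++h^{-1}\bfv_-)+h(\bfv_++h^{-1}\bfv_-)(\bfv_++h^{-1}\bfv_-)\bfv_-.
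\]
In each case the result is \eqref{eqn_T1} plus $hT^l$. The second formula is the coefficient of $h^0$ in the first.
\end{proof}

The maps $T^r+hT^l$ of disjoint bands commute. Hence the maps $T^h(b)$ define a complex $C_h(D)$ over $\bF[h]$, which reduces to $C(D)$ at $h=0$.

A \emph{state} of $D$ is a pair $(v,\mfo)$, where $\mfo$ is an orientation of $D_v$. It orients the edges of $D$ so that two edges enter each crossing. Call a crossing \emph{straight} if both strands are oriented consistently through it. At any other crossing the over-strand has a sink or a source. Given the orientations of the edges, a straight crossing allows only the oriented smoothing, and $T^r$ and $T^l$ vanish there. The other crossings allow both smoothings. The band then lies to the right for one of the two kinds (sink or source), and to the left for the other kind.

\begin{cor}\label{cor_lower}
If $L$ has $n$ components, then $\rank\SiKh_1(L)\ge2^n$.
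\end{cor}

\begin{proof}
Over $\bF(h)$, the complex $C_h(D)$ is isomorphic to the complex defined by $T^r+hT^l$. The latter is a direct sum over the orientations of the edges. A summand with a non-straight crossing is the cone of an isomorphism. The other summands are one-dimensional and correspond to the $2^n$ orientations of $L$. Setting $h=0$ cannot decrease the rank of the homology.
\end{proof}

\begin{exmp}\label{exmp_torus}
On the closed torus, the stack of the curves of classes $(1,0)$ and $(1,2)$ has a diagram with two crossings. The resolutions $00$ and $11$ consist of two essential circles, and the other two consist of one contractible circle. By \eqref{eqn_T1}, the complex is $\bF^4\to\bF^4\to\bF^4$ and both maps have rank $1$. The homology has rank $8$. So the equality statement of Theorem \ref{thm_main} fails on the closed torus, as does Theorem \ref{thm_Kunneth}.
\end{exmp}

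\section{Stacked links}\label{sec_stack}

This section proves Theorem \ref{thm_Kunneth}. If $\Sigma$ is not closed, the diagrams lie in a compact $\pi_1$--injective subsurface with boundary, which embeds $\pi_1$--injectively in a closed surface of genus at least $2$. We may therefore assume that $\Sigma$ is closed and carries a hyperbolic metric.

\subsection{An action filtration}
Regard the circles of a state $(v,\mfo)$ as piecewise smooth curves that run along $D$ and have corners at the crossings. Let $\kappa(\mfo)$ be their total geodesic curvature, including the exterior angles, divided by $2\pi$. Define the \emph{action} of $h^j(v,\mfo)$ to be
\[
\kappa(\mfo)+|v|-2j.
\]
The map $T^r$ replaces two exterior angles $\theta$ by two exterior angles $\theta-\pi$, so it lowers $\kappa$ by $1$. Similarly $T^l$ raises $\kappa$ by $1$. By the Gauss--Bonnet theorem, $\xi_\ga$ lowers $\kappa$ by more than $2$. Hence $T^r$ and $hT^l$ preserve the action, while $\xi T^l$, $T^l\xi$ and $h^{-1}\xi_\ga$ strictly lower it.

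Let $D=D_1*D_2$ be obtained by drawing $D_1$ above $D_2$, and call the crossings between $D_1$ and $D_2$ \emph{mixed}. Let $w$ be the part of $v$ that records the smoothings of the other crossings. A state is \emph{split} if all mixed crossings are straight. Split states correspond to pairs of states $\mfo_1,\mfo_2$ of $D_1,D_2$. The two exterior angles at a straight crossing cancel, so $\kappa(\mfo)=\kappa(\mfo_1)+\kappa(\mfo_2)$. Let $E$ be the free $\bF[h]$--module on the split states.

\begin{lem}\label{lem_reduction}
There is a differential $\sum_{k\ge1}d_k$ on $E$, where $d_k$ raises $|v|$ by $1$ and $|w|$ by $k$, and there are inverse homotopy equivalences $i:E\to C_h(D)$ and $p:C_h(D)\to E$ that preserve $|v|$ and the filtration by $w$. All of these maps preserve $[\mfo]$, and none of them increases the action.
\end{lem}

\begin{proof}
Write the differential of $C_h(D)$ as $d'+d''$, where $d'$ is the sum of $T^r+hT^l$ over the mixed crossings. Then $d'$ preserves $w$ and the orientations of the edges. Counting the heads and tails of the edges of $D_1$ shows that, among the mixed crossings, there are as many sinks as sources. So every summand of $d'$ that consists of non-split states has a mixed crossing whose band lies to the right. Inverting that arrow contracts the summand by a homotopy $\eta$ that preserves the action.

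Every term of $d''$ either raises $|w|$, or contains no $h$ and strictly lowers the action. Hence $\eta d''$ is nilpotent. The homological perturbation lemma now gives $i$, $p$, and the differential $\sum_j\pr\, d''(\eta d'')^j$ on $E$, where $\pr$ is the projection onto $E$.

This differential changes the parity of the number of circles, because $d''$ and $\eta$ do. An oriented smoothing changes the number of components of a diagram by one, so all split states with a given $w$ have the same parity. Therefore no term of the differential preserves $w$.
\end{proof}

It follows that $(E,d_1)$ is the first page of the spectral sequence of the filtration by $|w|$. Its summands are the homology groups $H(C_h(c_1*c_2))$, where $c_i$ is a resolution of $D_i$.

\subsection{The crossingless case}
By Lemma \ref{lem_conjugation},
\[
\Phi=(\Psi\ot\Psi)\circ\pr\circ\,\Psi:\ C_h(D_1*D_2)\longrightarrow \big(C_h(D_1)\ot_{\bF[h]} C_h(D_2)\big)[h^{-1}]
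\]
is a chain map, and it preserves $w$ and $[\mfo]$.

\begin{lem}\label{lem_lattice}
If $c_1$ and $c_2$ have no crossings, then $\Phi$ maps $H(C_h(c_1*c_2))$ isomorphically onto $V(c_1)\ot V(c_2)\ot\bF[h]$.
\end{lem}

\begin{proof}
We first show that the statement is unaffected by separate isotopies of $c_1$ and $c_2$. These change the diagram by Reidemeister II moves. For a small circle, $\bfv_+$ is a unit and the coefficient of $\bfv_-$ is a counit for the maps $T^h$. So, as in \cite{BN}, a move that creates two crossings induces the homotopy equivalence $f=(\id,\ \bfv_+\ot T^h(b))$, where $b$ joins the two strands and $\bfv_+$ labels the new small circle. We have
\[
\Psi f\Psi=\big(\id,\ (\bfv_++h^{-1}\bfv_-)\ot(T^r(b)+hT^l(b))\big).
\]
If the strands are parallel, only the first term is straight at the new crossings. If they are antiparallel, the straight term has $\bfv_+$ on the small circle when $b$ lies to the right, and $\bfv_-$ when $b$ lies to the left. Its coefficient is $1$ in all three cases. Hence $\Phi f=\Phi$.

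We may now assume that the contractible circles are small and meet no other circle. They contribute a tensor factor on which $\Phi$ is the identity, so we discard them. We may also assume that the essential circles are so close to geodesics that $|\kappa|<1/2$ for all split states. Then $\Phi\circ i=\pr\Psi\, i$ is an automorphism of $E[h^{-1}]$ with inverse $p\,\Psi|_{E[h^{-1}]}$. Both maps preserve $|v|$ and do not increase the action. Hence neither matrix contains a negative power of $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Kunneth}}
By Lemma \ref{lem_lattice}, the complex $(E,d_1)$ is isomorphic to $C_h(D_1)\ot C_h(D_2)$. Set $h=0$ and fix a grading $z\in H_1(\Sigma;\bZ)$. It suffices to position $D_1$ so that $d_k=0$ in grading $z$ for all $k\ge2$.

Consider a split state in grading $z$, and let $z_1=[\mfo_1]$. The number $|v|-|w|$ counts the negative mixed crossings. If there are $N$ mixed crossings, it therefore equals $N/2+\psi(z_1)$, where $\psi(z_1)=\pm\frac12\,z_1\cdot z$ with a fixed sign. Thus $d_k$ lowers $\psi(z_1)$ by $k-1$.

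The function $\psi$ is linear, so it is represented by a closed $1$--form. The flow of the vector field dual to this form under the area form is area-preserving, and the signed area swept out by a closed curve is proportional to the time and to the value of $\psi$ on the curve. By the Gauss--Bonnet theorem, for any $t$ we can therefore move $D_1$ so that every $\kappa(\mfo_1)$ changes by $-t\psi(z_1)$. After a small perturbation to general position, the action of a split state in grading $z$ is
\[
N/2+(1-t)\psi(z_1)+a,
\]
where $N$ is the new number of mixed crossings and $|a|$ is bounded independently of $t$. For large $t$, a non-zero entry of $d_k$ with $k\ge2$ would increase the action. This is impossible by Lemma \ref{lem_reduction}. \qed

\section{Double branched covers}\label{sec_cover}

In this section and the next, $\Sigma$ is closed of genus at least $2$, and $L\subset M=I\times\Sigma$ is a link with $n$ components and diagram $D$.

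A class $\rho_-\in H^1(\Sigma;\bF)$ determines a double cover $\pi:Y_L\to M$ that is branched along $L$ and is classified by $\rho_-$ over $\{-1\}\times\Sigma$. Over $\{1\}\times\Sigma$ it is classified by $\rho_+=\rho_-+\mathrm{PD}[L]$. We assume $\rho_\pm\ne0$. Let $\tau$ be the covering involution, and let $\widetilde\Sigma_\pm=\pi^{-1}(\{\pm1\}\times\Sigma)$, oriented as covers of $\Sigma$. Suppose $\delta_\pm\subset\Sigma$ are simple closed curves such that
\begin{itemize}
\item[(D1)] $\rho_+(\delta_+)\neq0$ and $\rho_-(\delta_-)\neq0$;
\item[(D2)] none of $[\delta_+]$, $[\delta_-]$, $[\delta_+]\pm[\delta_-]$ is represented by an integral cycle on the graph $D$ with all coefficients in $[-3,3]$.
\end{itemize}
By (D1), the preimage in $\widetilde\Sigma_\pm$ of a neighborhood of $\delta_\pm$ is a single annulus $N_\pm$. We make $Y_L$ a balanced sutured manifold by setting $R_\pm=(\widetilde\Sigma_\pm\setminus N_\pm)\cup N_\mp$, and we write $\cH(L)=\SFH(Y_L)$. The same $\rho_-$ and $\delta_\pm$ will be used for all diagrams derived from $D$. Our goal here is the following lower bound.

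\begin{prop}\label{prop_Smith}
The sum of the groups $\SFH(Y_L,\mfs)$ over the relative spin$^c$ structures $\mfs$ fixed by $\tau$ has dimension at least $2^{n+2}$.
\end{prop}

\subsection{Sutured Floer homology}
We use the following properties of the invariant $\SFH$ of \cite{Ju06}, for a balanced sutured manifold $Y$.

\smallskip
(S1) Attaching $4$--dimensional handles to the interior of $Y$ induces functorial maps, which decompose along spin$^c$ structures \cite{Ju16}. For closed $Z$ we have $\SFH(Y\#Z)\cong\SFH(Y)\ot\widehat{HF}(Z)$ \cite[Proposition 9.15]{Ju06}. The group $H_1(Y,\partial Y)$ acts on $\SFH(Y)$ \cite{Ni14}.

\smallskip
(S2) There is a spectral sequence converging to $\cH(L)$ whose first page is $\bigoplus_v\cH(D_v)$, with differential the sum of the $2$--handle maps along the edges of the cube. This is the link surgeries spectral sequence \cite[Section 4]{GW}, applied as in \cite{OS05} to the lifts of the crossing arcs. Depending on conventions, all edges may be directed oppositely to those of $C(D)$. By Section \ref{sec_notation}, this will not affect any rank.

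\smallskip
(S3) If $\SFH(Y,\mfs)\ne0$ and $G\subset Y$ is a closed connected oriented surface, then $|\langle c_1(\mfs),G\rangle|\le\max\{0,-\chi(G)\}$. Indeed, as in \cite{OS06}, the identity cobordism factors through $Y\#(S^1\times G)$. So this follows from (S1) and the adjunction inequality for $S^1\times G$ \cite[Section 7]{OS04}.

\smallskip
(S4) Let $S\subset Y$ be a properly embedded oriented surface without closed components, with $\partial S\subset R_+\cup R_-$. Suppose that in each component of $R_\pm$ the curves of $\partial S$ form families of parallel, coherently oriented circles, and that the union of one circle from each family is non-separating. Suppose that the surfaces $R'_\pm$ of the manifold obtained by decomposing along $S$ are incompressible and norm-minimizing and have no disk components. Then $\SFH(Y,\mfs)\ne0$ for some $\mfs$ that is \emph{outer} for $S$, that is, represented by a unit vector field that is nowhere the negative unit normal of $S$.

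This is \cite[Theorems 1.3 and 1.4]{Ju08}, with two comments. Theorem 1.3 is stated for one family in each component. That hypothesis serves only to push the family across a suture by a finger move along an arc \cite[Lemma 4.5]{Ju08}, and under our hypothesis there are disjoint such arcs for all the families. Theorem 1.4 assumes irreducibility. This is removed by the connected sum formulas \cite[Proposition 9.15]{Ju06} and the fact that $\widehat{HF}$ of a closed manifold is never zero \cite{AL}.

\subsection{Heegaard diagrams}
Put $\delta_\pm$ in general position with respect to $D$. Choose a small disk $B_\pm$ that meets $\delta_\pm$ in a diameter and is disjoint from $D\cup\delta_\mp$. Let $\Sigma^\circ$ be obtained from $\Sigma$ by removing a small disk from each half of $B_+$ and of $B_-$. Then
\[
\big(\Sigma^\circ,\ \{\partial B_+,\delta_-\},\ \{\partial B_-,\delta_+\}\big)
\]
is a Heegaard diagram for $M$ with two sutures parallel to $\delta_\pm$ on $\{\pm1\}\times\Sigma$. Indeed, the two holes in $B_+$ and the handle along $\partial B_+$ amount to a tunnel under $\delta_+$, which is canceled by the handle along $\delta_+$. The same holds for $B_-$.

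Cut $D$ at finitely many \emph{marked points} into embedded arcs that are alternately called \emph{lower} and \emph{upper}. We require that the undercrossings and $D\cap\delta_+$ lie on lower arcs, and that the overcrossings and $D\cap\delta_-$ lie on upper arcs. This puts $L$ in bridge position. We obtain a Heegaard diagram for $Y_L$ on $\pi^{-1}(\Sigma^\circ)$. Its $\alpha$--curves are the preimages of the lower arcs, $\partial B_+$ and $\delta_-$. Its $\beta$--curves are the preimages of the upper arcs, $\partial B_-$ and $\delta_+$.

The two lifts of $\partial B_\pm$ meet only the two lifts of $\delta_\pm$. By (D1) the cover is non-trivial around each hole, so each lift of $\partial B_\pm$ meets each lift of $\delta_\pm$ once. Hence every generator contains the full preimage of one of the two points of $\partial B_+\cap\delta_+$, and likewise for $B_-$. We call these four possibilities the \emph{types}. A generator is fixed by $\tau$ if and only if its remaining points lie over marked points. Such a generator chooses one end of each lower arc, consistently along each component of $L$. Thus the fixed generators correspond to the pairs consisting of a type and an orientation of $L$.

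The \emph{shadow} $\bar\cD$ of a domain $\cD$ assigns to a point of $\Sigma\setminus(B_+\cup B_-)$ the sum of the multiplicities of $\cD$ at its two preimages. We extend it over the halves of $B_\pm$ to a $2$--chain on $\Sigma$. Suppose $\cD$ connects $\bfx$ to $\bfy$. The part of $\partial\bar\cD$ on a lower or upper arc is the subarc between the images of the corresponding points of $\bfx$ and $\bfy$. Since $\cD$ vanishes over $B_\pm$, the coefficient of $\delta_\pm$ in $\partial\bar\cD$ is $0$ if $\bfx$ and $\bfy$ agree over $\partial B_\pm$, and has absolute value $1$ otherwise. By (D2), \emph{generators connected by a domain have the same type}.

These diagrams have non-negative periodic domains, so we check admissibility for one spin$^c$ structure at a time. A superscript $-$ will denote the $(-1)$--eigenspace of $\tau$. We have
\[
H_2(Y_L;\bQ)=\bQ[\widetilde\Sigma_+]\oplus H_2(Y_L;\bQ)^-,\qquad \langle c_1(\mfs),\widetilde\Sigma_+\rangle=2\chi(\Sigma)\ \text{ for all }\mfs .
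\]
Call $\mfs$ \emph{central} if $c_1(\mfs)$ vanishes on $H_2(Y_L;\bQ)^-$. Every $\mfs$ fixed by $\tau$ is central. The shadow of a periodic domain $\mathcal P$ is a constant $k$, and for central $\mfs$ the index of $\mathcal P$ is
\begin{equation}\label{eqn_periodic}
\langle c_1(\mfs),\mathcal P\rangle=k\,\chi(\Sigma).
\end{equation}
This is negative if $\mathcal P$ is non-negative and non-zero. Hence the diagram is weakly admissible for every central $\mfs$, and it computes $\SFH(Y_L,\mfs)$.

We use a generic $\tau$--invariant path of almost complex structures on the symmetric product. For such a path, all strips that are not contained in the fixed locus are regular (see \cite[Section 5c]{KS}, and \cite{HLS} for symmetric products). A strip in the fixed locus is constant at the marked points, and it descends to a strip for the above diagram on $\Sigma^\circ$. By (D2) its domain there is a constant $k\ge0$ outside $B_\pm$, and its index is $k\chi(\Sigma)\le0$. So generically there are no non-constant strips in the fixed locus. It follows that $\tau$ is a chain map, and that it acts freely on the strips counted by the differential.

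For a point $\tilde p$ off the curves, let $A_{\tilde p}$ be the chain map that counts the same strips as the differential, weighted by their multiplicity at $\tilde p$. On homology it is the action of the vertical arc through $\tilde p$.

\subsection{Proof of Proposition \ref{prop_Smith}}
Let $(K,\partial)$ be the part of the Floer complex in the spin$^c$ structures fixed by $\tau$. It contains all $2^{n+2}$ fixed generators. Consider the differential $\partial_\theta=\partial+\theta(1+\tau)$ on $K\ot\bF(\theta)$. Since setting $\theta=0$ cannot decrease the rank of the homology, it suffices to show that the homology of $\partial_\theta$ has dimension $2^{n+2}$.

By \eqref{eqn_periodic}, there is no closed chain of non-negative domains of index one. Filter $K$ by the length of the longest chain of such domains that starts at a generator. This number is preserved by $\tau$, and it is lowered by $\partial$ and by all $A_{\tilde p}$. The first page of the resulting spectral sequence for $\partial_\theta$ is the homology of $1+\tau$, which has the fixed generators as a basis.

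Choose an endpoint of a lower arc. Let $H$ be the diagonal operator that is $1$ on the generators containing its preimage, and $0$ on the others. Let $p,q$ be points on the two sides of the arc, close to that endpoint. Choose lifts and put $A=A_{\tilde p}+A_{\tilde q}$. For a domain from $\bfx$ to $\bfy$ we have $\bar\cD(p)+\bar\cD(q)\equiv H(\bfx)+H(\bfy)$ modulo $2$. Therefore
\[
A+\tau A\tau=\partial H+H\partial .
\]
It follows that $A+\theta H\tau$ commutes with $\partial_\theta$. On the first page it acts by $\theta H$. As the lower arc varies, these eigenvalues and the type distinguish all the fixed generators. Hence the spectral sequence collapses at the first page. \qed

\section{Band surgery in sutured Floer homology}\label{sec_upper}

We keep the setting of Section \ref{sec_cover} and prove the matching upper bound.

\begin{prop}\label{prop_upper}
We have $\dim\cH(L)\le4\rank\SiKh_1(L)$.
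\end{prop}

Adding a split unknot doubles both sides. We may therefore add small \emph{spare circles} to $D$: one on each side of every edge, and one on each side of every point of $D\cap\delta_+$, the latter straddling $\delta_+$. They are used only at the end of the proof of Lemma \ref{lem_edge}.

Suppose $c$ is a crossingless diagram that is cut into lower and upper arcs. A band $b$ is \emph{adapted} if it is attached along two upper arcs and is disjoint from $\delta_+\cup B_+\cup B_-$. Then $c_b$ has the same lower arcs as $c$, and the other two sides of $b$ become upper arcs. We choose the lower arcs once for all resolutions of $D$, so that the bands at the crossings are adapted and the edges and spare circles are finely subdivided. In every diagram below, the essential circles are those of a resolution of $D$ together with at most two parallel copies of a circle of a resolution. So (D2) still implies that domains preserve the type.

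\subsection{Crossingless diagrams}
Let $c^e$ and $c^0$ be the essential and the contractible part of $c$. All generators for $c$ are fixed by $\tau$. If $\sigma$ consists of a type and an orientation of $c^e$, let $\cH(c,\sigma)$ be the span of the generators that induce $\sigma$.

\begin{lem}\label{lem_vertex}
\begin{enumerate}
\item The differential vanishes, and the generators form a basis of $\cH(c)$.
\item We have $\cH(c)\cong\cH(c^e)\ot V(c^0)$. Under this isomorphism $A_{\tilde p}=\sum\xi_\ga$, where $\ga$ runs over the contractible circles whose disks contain $\pi(\tilde p)$.
\item Each $\cH(c,\sigma)$ is a free module of rank one over the algebra generated by the $\xi_\ga$.
\end{enumerate}
\end{lem}

\begin{proof}
Push the interiors of the disks bounded by $c^0$ below $\{0\}\times\Sigma$ so that they are disjoint. Their preimages are spheres, which exhibit $Y_c$ as the connected sum of $Y_{c^e}$ with copies of $S^1\times S^2$.

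(1) We claim that $\mfs$ is central whenever $\SFH(Y_c,\mfs)\ne0$. By (S1) we may assume $c=c^e$. The manifold $Y_c$ deformation retracts onto $\pi^{-1}(\{0\}\times\Sigma)$, so every class $\zeta\in H_2(Y_c;\bZ)^-$ is a combination of lifts of the regions of $\Sigma\setminus c$. For large $m$, all coefficients of $m[\widetilde\Sigma_+]\pm\zeta$ are non-negative. Take parallel copies of the lifts and join them near the branch locus. This gives an embedded surface of Euler characteristic $2m\chi(\Sigma)$. It has no sphere components, because no region is a disk. Now (S3) gives $|2m\chi(\Sigma)\pm\langle c_1(\mfs),\zeta\rangle|\le-2m\chi(\Sigma)$, which proves the claim.

So our diagram computes all of $\cH(c)$. By Proposition \ref{prop_Smith}, $\dim\cH(c)$ is at least the number of generators. This proves (1).

(2) Suppose first that $c=c^e$, and let $\cD$ be a domain from $\bfx$ to $\bfy$. Let $R$ be a region of $\Sigma\setminus c$. Each generator occupies half of the marked points of each circle. So in the sum $e+n_\bfx+n_\bfy$ of the Euler and point measures of $\pi^{-1}(R\setminus(B_+\cup B_-))$, the point measures cancel the contributions of the corners and of $B_\pm$, and the sum equals $2\chi(R)$. Since $\cD$ and $\tau\cD$ have the same index, Lipshitz's formula \cite{Lip} gives
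\[
\mu(\cD)=\sum_R\bar\cD(R)\chi(R).
\]
Thus no non-negative domain has index one, and $H_1(Y_c,\partial Y_c)$ acts trivially. In general, the $1$--handle maps and the homology action give the stated isomorphism. A vertical arc meets the sphere of $\ga$ once if its projection lies in the disk of $\ga$, and misses it otherwise. This gives the formula for $A_{\tilde p}$.

(3) By \eqref{eqn_periodic}, all domains of index one from $\bfx$ to $\bfy$ have the same shadow $\bar\cD$. If $\nu$ is the number of $\tau$--orbits of rigid strips from $\bfx$ to $\bfy$, then the corresponding entry of $A_{\tilde p}$ is $\nu\,\bar\cD(\pi(\tilde p))$. Suppose $\bfx$ and $\bfy$ differ on an essential circle. Then $\bar\cD$ is odd on one side of that circle, and $A_{\tilde p}=0$ there by (2). So $\nu$ is even. Hence $\cH(c,\sigma)$ is preserved by all $A_{\tilde p}$, and therefore by all $\xi_\ga$. It is a direct summand of a free module over a local ring, so it is free, and its dimension shows that the rank is one.
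\end{proof}

The quotient of $\cH(c)$ by the images of all $\xi_\ga$ is $\cH(c^e)$. By (3), it is the direct sum of one line for each $\sigma$. We use these lines as a basis of $\cH(c^e)$. Together with (2), this gives an isomorphism
\begin{equation}\label{eqn_basis}
\cH(c)\cong V(c)\ot\bF^4,
\end{equation}
where $\bF^4$ records the type.

\subsection{Holomorphic triangles}
Let $b$ be an adapted band, and let $F_b:\cH(c)\to\cH(c_b)$ be the map of the $2$--handle attached along the preimage of its core. The maps of disjoint bands commute. In this subsection $b$ merges or splits circles.

Let $\beta$ and $\beta'$ be the $\beta$--curves of $c$ and $c_b$, where $\beta'$ is moved by a small Hamiltonian isotopy so that the triple $(\alpha,\beta,\beta')$ is generic. We disregard the thin regions created by this isotopy when we form shadows. The top generator $\Theta$ of $(\beta,\beta')$ occupies two opposite corners of $b$. The two lifts of $b$ are rectangles from $\Theta$ to a generator $\Theta'$ that occupies the other two corners. The preimage of a neighborhood of $b$ is a twice-punctured torus, in which one handleslide in each of $\beta$ and $\beta'$ produces the standard triple for the $2$--handle. So $F_b$ counts triangles with a corner at $\Theta$.

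The position of $\Theta$ on $\partial b$ is determined by the orientation of $\Sigma$, in the same way for all bands. An orientation of $c$ can be matched either with the heads or with the tails of the lower arcs. We make this choice once, so that a generator occupies the corners of $\Theta$ exactly when $b$ lies to the right of both attaching arcs.

We check that \eqref{eqn_periodic} also holds for triply periodic domains, so that the triple is weakly admissible. It suffices to write each of them as a rational combination of doubly periodic domains. Up to thin domains, the $\tau$--invariant part is a multiple of the preimage of $\Sigma\setminus(B_+\cup B_-)$, which is doubly periodic. The anti-invariant part is a combination of the differences of the two lifts of $b$ and of those regions $R$ of $\Sigma\setminus(c\cup b)$ over which the cover is trivial. By symmetry, assume that $b$ merges $\ga_1$ and $\ga_2$. If $R$ does not meet the free sides of $b$, it is a region of $\Sigma\setminus c$. If it meets them, then $R\cup b$ is a region of $\Sigma\setminus c$, and we are done unless the cover is non-trivial over $R\cup b$. In that case the cover is non-trivial along both $\ga_1$ and $\ga_2$. So $R$ does not meet their far sides, and it is a region of $\Sigma\setminus c_b$.

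\begin{lem}\label{lem_parity}
Suppose the generator $\bfy$ appears in $F_b(\bfx)$. Then $\bfx$ and $\bfy$ have the same type, and they agree on every lower arc that lies on an essential circle of both $c$ and $c_b$. If $b$ merges two essential circles into a contractible one, or splits a contractible circle into two essential ones, then these two parallel circles are oppositely oriented.
\end{lem}

\begin{proof}
The types agree by (D2). Let $p,q\in\Sigma$ lie off the curves, outside $b\cup B_+\cup B_-$, and outside all disks bounded by circles of $c$ or $c_b$. For a triangle $\cD$ from $\bfx$ to $\bfy$, the difference $\bar\cD(p)-\bar\cD(q)$ depends only on $\bfx$ and $\bfy$. We claim that it is even.

Choose lifts $\tilde p,\tilde q$. Twist the coefficients over $\bF[\epsilon]/(\epsilon^2)$ by giving each domain the weight $1+\epsilon(n_{\tilde p}+n_{\tilde q})$, where $n$ denotes the multiplicity. By Lemma \ref{lem_vertex}, the twisted differentials for $c$ and $c_b$ vanish. No domain of $(\beta,\beta')$ covers $\tilde p$ or $\tilde q$, so $\Theta$ is still a cycle. Up to chain homotopy, the twisted triangle map $F_b+\epsilon G_{\tilde p,\tilde q}$ does not depend on the perturbation of $\beta'$ or on the almost complex structure over the triangle, provided that we keep the invariant structures at the two ends that involve $\alpha$. Since the differentials vanish, its matrix does not depend on these choices either. Applying $\tau$, which fixes all generators, we find $G_{\tilde p,\tilde q}=G_{\tau\tilde p,\tau\tilde q}$. The sum of the $(\bfx,\bfy)$ entries of these two matrices is $\bar\cD(p)+\bar\cD(q)$ times the entry of $F_b$. This proves the claim.

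The shadow jumps by $\pm1$ across a lower arc on which $\bfx$ and $\bfy$ differ. So the statement about lower arcs follows by placing $p$ and $q$ on the two sides of the arc. For the last statement, place them just outside the two boundary circles of the annulus that contains $b$. If those circles were oriented in the same direction, the difference would be $\pm1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_upper}}
By (S2), the proposition is a consequence of the next lemma.

\begin{lem}\label{lem_edge}
Under \eqref{eqn_basis}, we have $F_b=T_1(b)\ot\id$ for every edge of the cube.
\end{lem}

\begin{proof}
Suppose $b$ turns one circle into one circle, and $c$ has $k$ components. By (S2), the cone of $F_b$ computes $\cH$ of a link with one crossing and $k+1$ components. By Proposition \ref{prop_Smith}, this has dimension at least $2^{k+3}=\dim\cH(c)+\dim\cH(c_b)$. Hence $F_b=0$.

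Now let $b$ be any adapted band that merges or splits. We treat the contractible circles as in \cite[Section 6]{OS05}. The map $F_b$ commutes with the $1$--handle maps of the contractible circles disjoint from $b$, and with the operators $A_{\tilde p}$ for $\pi(\tilde p)\notin b$. By Lemma \ref{lem_vertex}(2), it is the identity on those circles, and on the remaining factors it has the form $\phi_b\ot t$ with $\phi_b:\cH(c^e)\to\cH(c_b^e)$. If exactly one of the three circles involved is contractible, then $t$ is $\bfv_+\mapsto1$, $\bfv_-\mapsto0$ when that circle belongs to $c$, and $1\mapsto\bfv_-$ when it belongs to $c_b$. If all three are contractible, then the surgery takes place in a ball and $t$ is Khovanov's map, by the computation in \cite{OS05}. It remains to find $\phi_b$, which inherits the constraints of Lemma \ref{lem_parity}.

\smallskip
\textbf{Case 1}: $c^e$ and $c_b^e$ have the same number of circles. Then the $2$--handle cancels the $1$--handle or the $3$--handle of a contractible circle, so $\phi_b$ is an isomorphism. It is diagonal by Lemma \ref{lem_parity}. Hence it is the identity matrix.

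\smallskip
\textbf{Case 2}: all three circles are essential. By Lemma \ref{lem_parity}, the only possible entries of $F_b$ join generators with the same points. These occupy the corners of $\Theta$ or those of $\Theta'$. At each corner of $b$ the perturbation creates a small triangle, whose angle at $\beta\cap\beta'$ is an angle of a lift of $b$. These triangles are therefore positively oriented at the corners of $\Theta$, and negatively oriented at those of $\Theta'$.

Suppose $\bfx$ occupies the corners of $\Theta$. The two small triangles, together with the thin triangles at the other points of $\bfx$, form a class of index zero with one holomorphic representative. By \eqref{eqn_periodic}, every non-negative class of index zero with the same corners has zero shadow, so it is this class. The entry is $1$.

Suppose $\bfx$ occupies the corners of $\Theta'$. The analogous class with a corner at $\Theta'$ has even index, since the two small triangles contribute equally. As $\Theta$ and $\Theta'$ have gradings of different parity, every class with a corner at $\Theta$ has odd index. The entry is $0$. Hence $\phi_b=T^r(b)\ot\id$, as required.

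\smallskip
\textbf{Case 3}: $b$ merges two essential circles $\ga_1,\ga_2$ into a contractible one. Write $\cap_{12}$ for $\phi_b$. It preserves the type and the orientations of the other circles, and it vanishes unless $\ga_1,\ga_2$ are oppositely oriented. We must show that $\cap_{12}(x)\neq0$ for every basis vector $x$ with orientations $(\mfo,\mfo')$ on $\ga_1,\ga_2$.

Join the spare circles on the far side of $\ga_2$ by adapted bands that run parallel to $\ga_2$. All but the last of these bands merge contractible circles. By Case 1 and commutativity, they do not change the matrix of $\cap_{12}$. The last band splits a contractible circle into two further parallel circles $\ga_3,\ga_4$. Write $\cup_{34}$ for its map $\phi$. A short adapted band from $\ga_2$ to $\ga_3$ and the reverse surgery define $\cap_{23}$ and $\cup_{23}$. Changing the order of two disjoint bands and using Case 1, we obtain
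\begin{equation}\label{eqn_zigzag}
\cap_{23}\cup_{34}=\id,\qquad \cap_{12}\cup_{23}=\id,\qquad \cap_{12}\cup_{34}=\cup_{34}\cap_{12}.
\end{equation}
Let $y$ be the basis vector that has orientations $(\mfo,\mfo',\mfo,\mfo')$ on $\ga_1,\dots,\ga_4$ and agrees with $x$ otherwise. Apart from $y$, the only possible term of $\cup_{34}(x)$ is $(\mfo,\mfo',\mfo',\mfo)$, which is killed by $\cap_{23}$. So $y$ appears in $\cup_{34}(x)$. Now regard $x$ as a vector for $\ga_1,\ga_4$. Apart from $y$, the only possible term of $\cup_{23}(x)$ is $(\mfo,\mfo,\mfo',\mfo')$, which is killed by $\cap_{12}$. So $\cap_{12}(y)\ne0$. Since $\cap_{12}$ preserves the orientations of $\ga_3$ and $\ga_4$, it follows that $\cap_{12}\cup_{34}(x)\ne0$. The third identity gives $\cap_{12}(x)\ne0$.

\smallskip
\textbf{Case 4}: $b$ splits a contractible circle into two essential ones. Reverse all the surgeries in Case 3. The transposes of the resulting matrices satisfy \eqref{eqn_zigzag} and the same constraints, so the same argument applies.
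\end{proof}

\section{Links of minimal rank}\label{sec_classification}

Suppose $\Sigma_0$ is a compact connected oriented surface with $\chi(\Sigma_0)<0$. We call a non-empty link $L\subset I\times\Sigma_0$ \emph{indecomposable} if
\begin{enumerate}
\item it is not isotopic to a stack of two non-empty links, and
\item it cannot be isotoped into $I\times\Sigma_1$, where $\Sigma_1\subset\Sigma_0$ is a compact connected $\pi_1$--injective subsurface with $\pi_1(\Sigma_1)\neq\pi_1(\Sigma_0)$.
\end{enumerate}

\begin{prop}\label{prop_indecomposable}
If $L$ is indecomposable and has $n$ components, then $\rank\SiKh_1(L)>2^n$.
\end{prop}

Until the proposition is proved, assume that $L$ is indecomposable and $\rank\SiKh_1(L)=2^n$. If $\Sigma_0$ is closed, let $\Sigma=\Sigma_0$. Otherwise, let $\Sigma$ be the closed surface obtained by gluing a connected surface $P$ of genus one to $\partial\Sigma_0$. Put $M=I\times\Sigma$. Let $\cB\supset L$ be obtained from $I\times\Sigma_0$ by removing a thin open collar of its boundary.

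\subsection{Annuli and horizontal surfaces}
A surface in $M$ is \emph{horizontal} if it is isotopic to $\{0\}\times\Sigma$.

\begin{lem}\label{lem_push}
Suppose $G\subset M\setminus L$ is a properly embedded surface, each component of which is horizontal or is an annulus that is incompressible in $M$. Then $G$ can be isotoped off $\cB$ in the complement of $L$.
\end{lem}

\begin{proof}
A ball in $I\times\Sigma_0$ whose boundary misses $L$ contains no component of $L$, for otherwise (1) or (2) would fail. Hence $M\setminus L$ is irreducible. So we can arrange that $G$ meets $I\times\partial\Sigma_0$ only in circles and arcs that are essential in $G$. Consider a component of $G\cap(I\times\Sigma_0)$. By \cite[Section 3]{Wald}, it is isotopic in $I\times\Sigma_0$ to one of the following:
\begin{itemize}
\item the product of $I$ with an arc or a circle that is not parallel into $\partial\Sigma_0$;
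\item a boundary-parallel disk, or a boundary-parallel annulus whose core is isotopic into $\{1\}\times\Sigma_0$ or $\{-1\}\times\Sigma_0$ along the boundary;
\item the surface $\{0\}\times\Sigma_0$.
\end{itemize}
The first case contradicts (1) if the component separates $L$, and (2) otherwise. In the second case, the part of $L$ in the region of parallelism can be moved over a disk or an annulus, and above or below the rest of $L$. So this part is empty. In the third case, $L$ lies on one side by (1). Thus every component is parallel into the boundary of $I\times\Sigma_0$ through a region that misses $L$. Any two of these regions are nested or disjoint, so we can push all the components into the collar.
\end{proof}

\subsection{A surface in the double cover}
If $\Sigma=\Sigma_0$, choose any $\rho_-\notin\{0,\mathrm{PD}[L]\}$. Otherwise choose $\rho_-$ to be non-zero on $P$. In both cases $\rho_\pm\ne0$. Write $Y=Y_L$ and $Y_0=\pi^{-1}(\cB)$. The cover of $P$ is connected, so
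\begin{equation}\label{eqn_relative}
H_2(Y,Y_0;\bQ)^-=0.
\end{equation}

The surface $\partial Y_0$ is an unbranched double cover of $\partial\cB$, and $\chi(\partial\cB)<0$. Hence $H^1(\partial Y_0;\bQ)^-\ne0$. The image of $H^1(Y_0;\bQ)$ in $H^1(\partial Y_0;\bQ)$ is a $\tau$--invariant Lagrangian subspace, so it meets this eigenspace non-trivially. By \eqref{eqn_relative}, there is a class $a\in H^1(Y;\bZ)^-$ whose restriction to $\partial Y_0$ is non-zero.

Represent $\rho_\pm$ as the dual of a non-separating curve $\eta_\pm$, and choose a one-holed torus $Z_\pm\supset\eta_\pm$. The cover $\widetilde\Sigma_\pm$ is trivial over $\Sigma\setminus Z_\pm$, and every class in $H_1(\widetilde\Sigma_\pm;\bZ)^-$ is the difference of the two lifts of a class in $\Sigma\setminus Z_\pm$. Therefore $a|_{\partial Y}$ is dual to an oriented $1$--manifold $C$ with $\tau C=-C$, which consists on $\widetilde\Sigma_\pm$ of the lifts of a family, possibly empty, of parallel non-separating curves in $\Sigma\setminus Z_\pm$.

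Fix a diagram $D$ of $L$. Choose $\delta_\pm\subset Z_\pm$ meeting $\eta_\pm$ once, so that (D1) holds. After twisting $\delta_-$ many times along $\eta_-$, and then $\delta_+$ many times along $\eta_+$, (D2) holds as well. Propositions \ref{prop_Smith} and \ref{prop_upper} now give
\begin{equation}\label{eqn_fixed}
\SFH(Y,\mfs)\ne0\ \Longrightarrow\ \tau\mfs=\mfs .
\end{equation}

Consider the properly embedded oriented surfaces $S\subset Y$ with $\partial S=C$ and without sphere components. They exist, since $a$ is dual to one of them. They have no disk components, since the curves of $C$ project to essential curves. Gluing each curve of $C$ to its image under $\tau$ turns $S$ into a closed surface without sphere components, which maps to $\Sigma$ with some degree $m(S)$. By Kneser's inequality for the degree of a map between surfaces,
\[
\Delta(S):=m(S)\chi(\Sigma)-\chi(S)\ge0,
\]
and each closed component of $S$ contributes a non-negative amount to $\Delta(S)$. Following Gabai's method \cite{Gab}, we choose $S$ to minimize $\Delta$, and we discard its closed components. This surface is incompressible, because a compression would lower $\Delta$.

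\begin{lem}\label{lem_defect}
We have $\chi(S)=m(S)\chi(\Sigma)$.
\end{lem}

\begin{proof}
Decompose $Y$ along $S$. The boundary of each of the resulting surfaces $R'_\pm$ consists of a copy of $C$ and the curves $\partial N_+\cup\partial N_-$. Capping off the latter with the two annuli gives a surface with boundary $C$, degree $m(S)+2$ and Euler characteristic $\chi(S)+2\chi(\Sigma)$. It has the same $\Delta$ as $S$. Suppose a surface homologous to $R'_\pm$ had smaller norm. We may assume that its boundary consists of the sutures and that it has no sphere components. The same construction would then give a smaller $\Delta$. So $R'_\pm$ are norm-minimizing. They are incompressible, since each of their components has non-empty boundary that is essential in $Y$.

By (S4), there is an outer $\mfs$ for $S$ with $\SFH(Y,\mfs)\ne0$. By \eqref{eqn_fixed}, it is also outer for $\tau S$. The plane field of an outer vector field is isomorphic over $S$ to $TS$, by an isomorphism that fixes the tangent vectors of $C$. So the Euler number of $\mfs$ on $S$, relative to these vectors, is $\chi(S)$. The same holds on $\tau S$. The cycle $S+\tau S$ is closed and $\tau$--invariant, so it is rationally homologous to $m(S)[\widetilde\Sigma_+]$. Therefore
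\[
2\chi(S)=\langle c_1(\mfs),S+\tau S\rangle=2m(S)\chi(\Sigma).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop_indecomposable}}
Push $\partial S$ slightly off $C$ in the direction of the normal of $S$. Then $\partial S$ and $\partial(\tau S)$ cobound annuli in $\partial Y$ with cores $C$. After a perturbation, $S$ and $\tau S$ meet transversely in circles.

\smallskip
\textbf{Step 1}: we may assume that these circles are essential in both surfaces. Otherwise, by symmetry, there is an innermost disk $\Omega\subset\tau S$. Its boundary bounds a disk $\Omega'\subset S$. Replace $\Omega'$ by a parallel copy of $\Omega$. This changes neither the topology of $S$ nor $m(S)$. If $\tau(\partial\Omega)\ne\partial\Omega$, then $\Omega\cap\tau\Omega=\emptyset$, so no new intersections appear. If $\tau(\partial\Omega)=\partial\Omega$, then $\Omega'=\tau\Omega$, and the new surface and its image are pushed into opposite quadrants along $\partial\Omega$. In both cases the number of circles decreases.

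\smallskip
\textbf{Step 2}: cut and paste. Form the oriented double curve sum of $S$ and $\tau S$, add the annuli around $C$, and push the result into the interior, all equivariantly. This gives a closed oriented surface $\widetilde G$, preserved by $\tau$ together with its orientation, with $\chi(\widetilde G)=2m\chi(\Sigma)$, where $m=m(S)$. Each circle of $S\cap\tau S$ leaves a small annulus that joins two sheets of $\widetilde G$. Each curve of $C$ leaves a small annulus from $\widetilde G$ to $\partial Y$. We call these annuli \emph{channels}. Let $K$ be the union of $\widetilde G$, $\partial Y$ and the channels. Then $S$ can be homotoped into $K$ with its boundary staying in $\partial Y$. Every component of $K$ meets $\partial Y$, because $S$ has no closed components.

The boundaries of the channels cut $\widetilde G$ into copies of the pieces of $S$ and $\tau S$ cut along $S\cap\tau S$. None of these is a disk. So $\widetilde G$ has no sphere components, and the boundaries of the channels are essential in $\widetilde G\cup\partial Y$.

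The quotient $G=\pi(\widetilde G)$ is an embedded closed oriented surface of degree $m\ge0$ over $\Sigma$. Each component $G_i$ has degree $0$ or $\pm1$, and
\[
\chi(\pi^{-1}(G_i))=2\chi(G_i)-|G_i\cap L|\le0.
\]
At least $m$ components have degree one, and they satisfy $\chi(G_i)\le\chi(\Sigma)$. Comparing Euler characteristics, we see that there are exactly $m$ of them, that they miss $L$, and that they have the genus of $\Sigma$. So they are incompressible, and hence horizontal. All other components of $\widetilde G$ are tori.

\smallskip
\textbf{Step 3}: we move $K$ off $Y_0$. By Lemma \ref{lem_push}, $L$ lies in a single piece $M_0$ of $M$ cut along the horizontal components of $G$. The complement of $M_0$ is a collar of $\partial M$ that misses $L$, so Lemma \ref{lem_push} also applies in $M_0$. Let $\widetilde Q$ be an invariant regular neighborhood in $\pi^{-1}(M_0)$ of the union of the tori and channels that lie there, and let $Q=\pi(\widetilde Q)$. Every component of $Q$ meets $\partial M_0$.

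The frontier of $\widetilde Q$ consists of tori and annuli, and the cores of the annuli project to essential curves on $\Sigma$. No such curve is freely homotopic to its inverse. So if $\tau$ preserves one of these annuli, it preserves both its orientation and the direction of its core, and it acts freely on it. Hence the annuli project to disjoint incompressible annuli in $M_0$ that miss $L$. By Lemma \ref{lem_push}, we may assume that they miss $\cB$. Let $W$ be the piece of $M_0$ cut along them that contains $\cB$.

Suppose $W$ contains a component $Q_1$ of $Q$. Each closed component of the frontier of $Q_1$ is a torus or a sphere, so it bounds a compact region in the interior of $M_0$. Then $W$ is the union of $Q_1$ and these regions, and $\partial W$ consists of tori. Now $W$ is irreducible, $\chi(W)=0$, and $\pi_1(W)$ is a subgroup of $\pi_1(\Sigma)$. Hence $\pi_1(W)$ is cyclic. This is impossible, because it contains $\pi_1(\cB)\cong\pi_1(\Sigma_0)$. Therefore $\cB$ misses $Q$. Our isotopies fix $L$ and lift to $Y$, so we have moved $K$ off $Y_0$.

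\smallskip
\textbf{Step 4}: conclusion. By Step 3, $S$ has intersection number zero with every loop in $Y_0$. The class $[S]$ differs from the Poincar\'e dual of $a$ by a class in $H_2(Y)$. By \eqref{eqn_relative}, this class is rationally the sum of a multiple of $[\widetilde\Sigma_+]$ and a class in the interior of $Y_0$. So it has intersection number zero with every loop in $\partial Y_0$. Hence $a$ vanishes on $\partial Y_0$, contrary to its choice. \qed

\subsection{Proof of Theorem \ref{thm_main}}
The inequality is Corollary \ref{cor_lower}. For a disk, $\SiKh_1$ is Khovanov homology, and the equality statement is the theorem of Xie and Zhang \cite{XZmin} quoted in the introduction. For an annulus, it is annular Khovanov homology. There Yang \cite[Theorem 1.5]{Yang} proved that the rank is $2^n$ exactly for the forests of Hopf-linked unknots in which each tree contains at most one essential circle. These are the forests of curves on the annulus.

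Now suppose $\Sigma$ is not the closed torus. A forest of curves is a stack of forests of curves, each of which lies over a disk or a $\pi_1$--injective annulus. By Theorem \ref{thm_Kunneth}, it has rank $2^n$.

Conversely, suppose $L$ has rank $2^n$. We may assume that $\Sigma$ is compact. We use induction on the triple consisting of $n$, the genus of $\Sigma$ and the number of components of $\partial\Sigma$, in lexicographic order. The disk and the annulus are settled, so assume $\chi(\Sigma)<0$. By Proposition \ref{prop_indecomposable}, $L$ is not indecomposable. If $L$ is a stack of two non-empty links, then both have minimal rank by Theorem \ref{thm_Kunneth} and Corollary \ref{cor_lower}. So both are forests of curves, and hence so is $L$. Otherwise $L$ can be isotoped over a subsurface $\Sigma_1$ as in (2). This subsurface has smaller genus, or the same genus and fewer boundary components, and the homology of $L$ is the same there. So $L$ is again a forest of curves. \qed

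\begin{rem}
Grade $V(c)$ by the number of labels $\bfv_+$ minus the number of labels $\bfv_-$. Then $T_0$ has degree $-1$ and $T_1-T_0$ has degree $0$, so $\rank\SiKh_0(L)\ge\rank\SiKh_1(L)$, as in \cite{Win}. Hence, except possibly on the closed torus, every $n$--component link whose Asaeda--Przytycki--Sikora homology has rank $2^n$ is a forest of curves. The converse needs the deformation. If both regions of the diagram in Example \ref{exmp_torus} are punctured, then $\SiKh_1$ has rank $4$, while $\SiKh_0$ has rank $12$.
\end{rem}

\end{document}
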